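\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corr}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\tv}{{\tilde v}}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uL}{\underline L}
\newcommand{\sE}{\mathsf E}
\newcommand{\sB}{\mathsf B}
\newcommand{\sD}{\mathsf D}
\newcommand{\sH}{\mathsf H}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Maxwell fields on Myers--Perry backgrounds]
{Local energy decay for Maxwell fields on Myers--Perry black hole backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Maxwell equations, and their analogues for forms of higher
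degree, on Myers--Perry space-times with small angular momenta. In every
dimension we prove uniform energy bounds and local energy decay, with only the
initial energy on the right hand side. Neither axial nor hidden symmetries
are used, and the result holds for all small stationary perturbations of the
Schwarzschild--Tangherlini metric.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the long time behavior of electromagnetic fields on the
Myers--Perry space-times \cite{MP}, which describe rotating vacuum black holes
in $1+n$ dimensions. We show, for all $n$ and for small angular momenta, that
the energy of a Maxwell field is bounded by a multiple of its initial value,
and that the field satisfies a local energy decay estimate once its Coulomb
part is removed. Both bounds hold up to and across the event horizon, and
require no weights or extra derivatives on the data. Large angular momenta are
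not treated here.

For $n=3$ much is known; see \cite{Bl,ST} for spherically symmetric black
holes and \cite{AB,Ma,SRT} for Kerr. The results on Kerr rest on decoupled
equations for certain components of the field, a structure which does not
carry over as such to $n>3$. In higher dimensions, scalar waves were studied
in \cite{LM,Sc} without rotation. For $n=4$, local energy decay for scalar
waves with small angular momenta is proved in \cite{LMTT}, and Price's law in
the subextremal range in \cite{Pe}. The Maxwell problem on Myers--Perry
space-times was recently taken up by Martini \cite{Mar}, who treats the
nonrotating case. With a positive cosmological constant, and with a loss of
derivatives, there are the results of Hintz and Vasy \cite{HV2}. We know of no
earlier boundedness or decay theorem for Maxwell fields on a rotating,
asymptotically flat black hole with $n>3$.

Our starting point is the method of Tataru and Tohaneanu \cite{TT} for scalar
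waves on Kerr. Rotation moves the trapped rays off the photon sphere by an
amount which depends on the frequency. They therefore replace the Morawetz
vector field by a pseudodifferential multiplier which vanishes on the new
trapped set, define it separately on the two halves of the light cone so that
it can be used on time slabs, and write its commutator with the equation as a
sum of squares. Since the Fefferman--Phong inequality is avoided, this idea is
well suited to systems.

Two things available in \cite{TT} are missing here. One is a formula for the
trapped set. Following Wunsch and Zworski \cite{WZ}, we use normal
hyperbolicity instead. The other is a current with positive divergence on the
nonrotating background, such as the one in \cite{MMTT}. We use the
energy-momentum tensor of the perturbed metric, corrected by two potentials
which are defined on spheres. This leaves lower order errors in finitely many
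spherical modes. These are controlled by solving the equations outward from
the horizon, where the energy flux supplies the data.

Section 2 fixes the notation in the Minkowski space-time. Section 3 collects
the geometry and the multiplier computations for the nonrotating black hole.
Section 4 is devoted to its perturbations. The main estimate is
Theorem~\ref{main}. It is followed by higher order bounds in
Theorem~\ref{high}, by the statement for charged fields on Myers--Perry in
Corollary~\ref{cor}, and by the scalar case in Theorem~\ref{scalar}.

\section{Local energy in the Minkowski space-time}

Let $n\ge3$ and $2\le p\le n-1$. The Maxwell equations for a real $p$-form $F$
and a metric $g$ of signature $(-,+,\dots,+)$ in dimension $1+n$ are
\begin{equation}\label{max}
dF=0,\qquad d*_gF=0 .
\end{equation}
Electromagnetism is the case $p=2$. If $F$ is a solution then so is $*_gF$,
whose degree $n+1-p$ lies in the same range. The energy-momentum tensor
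\[
Q[F](X,X')=\la\iota_XF,\iota_{X'}F\ra-\tfrac12g(X,X')\la F,F\ra
\]
satisfies $Q[*_gF]=Q[F]$. It is nonnegative when $X,X'$ are future causal, and
positive definite in $F$ when they are future timelike. For closed $F$,
\begin{equation}\label{div}
\nabla^\alpha(Q_{\alpha\beta}X^\beta)=Q\cdot\nabla X+\la\dv F,\iota_XF\ra ,
\end{equation}
where $Q\cdot\nabla X=Q^{\alpha\beta}\nabla_\alpha X_\beta$ and
$(\dv F)_{\dots}=\nabla^\alpha F_{\alpha\dots}$. For solutions $\dv F=0$, and
for any $(p-1)$-form $\phi$ we also have
\begin{equation}\label{lagr}
\la F,d\phi\ra\,dV_g=d(\phi\wedge*_gF).
\end{equation}

Write $x=r\omega$ with $\omega\in\S^{n-1}$, and let $|F|$ be the Euclidean
length of $F$. The scale invariant local energy norm is
\[
\|F\|_{LE_M}=\sup_{j\in\mathbb Z}2^{-j/2}\|F\|_{L^2(\{2^j\le r\le2^{j+1}\})},
\]
where the $L^2$ norm is taken in space-time. It is usually estimated with
multipliers modeled on $\partial_r$. Let $F^{(0)}$ be the part of $F$ with no
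factor $dt$ or $dr$, and $F^{(2)}$ the coefficient of $dt\wedge dr$. In the
Minkowski space-time
\[
Q\cdot\nabla\partial_r=\frac1r\Bigl(|F^{(0)}|^2+|F^{(2)}|^2
-\frac{n+1-2p}2\la F,F\ra\Bigr).
\]
The last term has no sign. It is absent for electromagnetism in $1+3$
dimensions, but in general it must be removed using \eqref{lagr}, and for this
one needs a potential for $F$.

\section{Multipliers in the Schwarzschild--Tangherlini space-time}

The nonrotating black hole has the metric
\[
g_S=-\mu\,dt^2+\mu^{-1}dr^2+r^2d\omega^2,\qquad \mu=1-(r_s/r)^{n-2}.
\]
Objects computed with $g_S$ carry the label $S$. The function $U=\mu/r^2$ has
one critical point in $r>r_s$, a nondegenerate maximum at the photon sphere
$r=r_p$. Define $z$ by $dz=dr/\mu$, $z(r_p)=0$. A prime denotes $d/dz$, and
$\partial_t,\partial_z$ always refer to the coordinates $(t,z,\omega)$.

With $v=t+z$ the metric $-\mu\,dv^2+2\,dv\,dr+r^2d\omega^2$ is smooth for
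$r>0$. In the coordinates $(v,r,\omega)$ let $K=\partial_v$ and
$Y=\partial_r$. The vectors $L=K+\frac\mu2Y$ and $\uL=-Y$ are future null, and
\begin{equation}\label{null}
K=\partial_t=L+\tfrac\mu2\uL,\qquad \nabla^Sr=\partial_z=L-\tfrac\mu2\uL .
\end{equation}
As a time function we take $\tv=t+\vartheta(r)$, where $d\vartheta/dr$ is
$\mu^{-1}-1$ times a cutoff with values in $[0,1]$, equal to $1$ for $r$ below
or near $r_s$, and $\vartheta=0$ for $r\ge(r_s+r_p)/2$. It is smooth across
the horizon and its level sets are space-like. We use $(\tv,x)$ as global
coordinates, and call a tensor stationary if it does not depend on $\tv$.

Fix $0<r_e<r_s$. We work in $\M=\{\tv\ge0,\ r\ge r_e\}$, whose lateral
boundary $\Sigma^+=\M\cap\{r=r_e\}$ is space-like. The energies are
\[
E[F](\tv_0)=\int_{\M\cap\{\tv=\tv_0\}}|F|^2dx,\qquad
E[F](\Sigma^+)=\int_{\Sigma^+}|F|^2d\tv\,d\omega .
\]
Near the horizon we need the following version of the red shift estimate of
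Dafermos and Rodnianski \cite{DR1}.

\begin{lemma}\label{red}
For each integer $s\ge0$ there are $\delta>0$ and a stationary future timelike
vector field $N$ such that, for all $p$-forms $F$,
\[
Q^S[F]\cdot\nabla N-j\,\partial_r\mu\,\la\iota_YF,\iota_NF\ra_S\gtrsim|F|^2,
\qquad r_e\le r\le r_s+\delta,\quad 0\le j\le s .
\]
\end{lemma}

\begin{proof}
Let $N_0=-\nabla\tv$ and $N=e^{Ar}N_0$. After division by $e^{Ar}$, the left
hand side equals $A\,Q^S(\nabla r,N_0)$ plus the same expression for $N_0$.
The form $Q^S(\nabla r,N_0)$ is positive definite for $r<r_s$. At $r=r_s$ it
is a positive combination of $Q^S(L,L)$ and $Q^S(L,\uL)$, so it vanishes only
when $F=dr\wedge\alpha$ with $\alpha$ a form on the sphere. For such $F$ we
have $Q^S=|\alpha|^2dr\otimes dr$. On the horizon $\nabla r=K$,
$\nabla_KK=\frac12\partial_r\mu\,K$ and $g_S(N_0,K)=-1$, so the expression for
$N_0$ equals $(\frac12+j)\partial_r\mu\,|\alpha|^2$, which is positive. By
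compactness the inequality holds in $r_e\le r\le r_s$ for large $A$, and hence
slightly beyond.
\end{proof}

Next we introduce potentials, using the Hodge decomposition on spheres as in
\cite{KI}. Write
\[
F=F^{(0)}+dv\wedge F_v+dr\wedge F_r+dv\wedge dr\wedge F^{(2)},
\]
where the four components are forms on $\S^{n-1}$ depending on $(v,r)$. Let
$\PP F$ be obtained by keeping $F^{(0)}$ and the coexact parts of $F_v,F_r$.
The sphere has no harmonic forms of degree $p-1$. Since $*_S$ interchanges the
first and the last component, and the exact and coexact parts of the middle
ones,
\begin{equation}\label{proj}
1=\PP+*_S^{-1}\PP*_S .
\end{equation}
The corresponding two parts of $F$ have orthogonal components in
$L^2(\S^{n-1})$. Consequently they produce no cross terms in the integrals
over spheres of $\la F,F\ra_S$, of $Q^S(K,\nabla r)$, and of
$Q^S\cdot\nabla X$ for $X=f(r)\partial_z$.

Suppose that $F$ is closed and, if $p=n-1$, that its integral over the spheres
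vanishes. Then $F^{(0)}=d_\omega\psi$ for a unique coexact form
$\psi=\psi[F]$ on each sphere. From $dF=0$ we see that $\partial_v\psi-F_v$
and $\partial_r\psi-F_r$ are closed on each sphere. Hence
\begin{equation}\label{pot}
d\psi=\PP F,\qquad
\|\psi\|_{L^2_\omega}\lesssim r\|F\|_{L^2_\omega},
\end{equation}
where $\|F\|_{L^2_\omega}^2=\int|F|^2d\omega$.

Expand $\psi=\sum u\,e$ in an orthonormal basis of coexact eigenforms $e$ of
the Hodge Laplacian on the unit sphere, and put $k=n+1-2p$. By \cite{IT} the
eigenvalues are $\lambda=(\ell+p-1)(\ell+n-1-p)$ with $\ell\ge1$. Thus
\begin{equation}\label{nu}
\lambda>0,\qquad \lambda+\Bigl(\frac{k-1}2\Bigr)^2=\nu^2,\qquad
\nu=\ell+\frac{n-2}2\ge\frac32 .
\end{equation}

For $r>r_s$ we have $dV_S=\mu r^{n-1}dt\,dz\,d\omega$, and we write
$[h]=\mu r^{n-1}\int h\,d\omega$. Then
$[\la d\psi,d\psi\ra_S]=\sum r^k(-u_t^2+u_z^2+\lambda Uu^2)$, and for a
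function $q(r)$
\begin{equation}\label{qid}
[\la F,d(q\psi)\ra_S]=\sum r^k\bigl(q(-u_t^2+u_z^2+\lambda Uu^2)+q'uu_z\bigr).
\end{equation}
Also, $Q\cdot\nabla X\,dV$ is the variation of $-\frac12\la F,F\ra dV$ when
the metric is varied by $\mathcal L_Xg$. For $X=f(r)\partial_z$ this gives
\[
[Q^S[d\psi]\cdot\nabla X]=\tfrac12\sum\Bigl((fr^k)'u_t^2
+(f'r^k-f(r^k)')u_z^2-\lambda(fr^kU)'u^2\Bigr).
\]
With $q=\frac12r^{-k}(fr^k)'$ the two expressions add up to
$\sum r^k(f'u_z^2-\frac12\lambda fU'u^2+q'uu_z)$. In terms of $y=r^{k/2}u$ we
obtain
\begin{equation}\label{mor}
[Q^S[d\psi]\cdot\nabla X+\la F,d(q\psi)\ra_S]
=\sum\Bigl(f'y_z^2-\bigl(\tfrac12fV'+\tfrac14f'''\bigr)y^2+(cy^2)_z\Bigr),
\end{equation}
where $c=\frac12(q'-k\mu f'/r)$ and $V=\lambda U+r^{-k/2}(r^{k/2})''$. At
infinity $V=(\nu^2-\frac14)r^{-2}+O(\nu^2r^{-3})$, and this expansion can be
differentiated. So there is $R_0$, independent of the mode, with
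\begin{equation}\label{far}
-V'\gtrsim(1+\lambda)r^{-3},\qquad r\ge R_0 .
\end{equation}
We will need no sign information on $V-\lambda U$ for bounded $r$.

\section{Local energy decay in the Myers--Perry space-time}

The Myers--Perry metric with angular momentum parameters
$a=(a_1,\dots,a_{\lfloor n/2\rfloor})$ has the Kerr--Schild form
$g_a=g_M+r_s^{n-2}h\,l\otimes l$, where $g_M$ is the Minkowski metric
\cite{MP}. The function $h$ and the coefficients of the one-form $l$ are
smooth in $(x,a)$ for $|x|>2|a|$, and homogeneous of degree $2-n$ and $0$
respectively. For $a=0$ this is $g_S$, with $v-r$ as the time coordinate.
Passing to the time $\tv$ we get
$|\partial^\alpha(g_a-g_S)|\lesssim|a|r^{1-n-|\alpha|}$ in $\M$ for small $a$.

From now on $g$ is any smooth stationary metric in $\M$ such that
\begin{equation}\label{close}
|\partial^\alpha(g-g_S)|\le\e\,r^{-\sigma-|\alpha|},\qquad|\alpha|\le m .
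\end{equation}
Here $\sigma>0$ is fixed, $m$ is large and $\e$ is small. Implicit constants
do not depend on $g$.

The charges of a solution to \eqref{max} are the integrals over a sphere of
$*_gF$ if $p=2$, and of $F$ if $p=n-1$. They do not depend on the sphere. If
they vanish we call $F$ \emph{neutral}; for other degrees all solutions are
neutral. A neutral solution has two potentials $\psi=\psi[F]$ and
$\psi^*=\psi[*_gF]$, and by \eqref{proj}, \eqref{pot}
\begin{equation}\label{dec}
F=d\psi+*_S^{-1}d\psi^*+*_S^{-1}\PP(*_S-*_g)F .
\end{equation}
The last term is $O(\e r^{-\sigma}\|F\|_{L^2_\omega})$ in $L^2_\omega$. Sums
over modes will run over both potentials, each with its own value of $k$.

In order to define the local energy norm we first write the equations as a
symmetric system, in any region where $K$ is timelike. Let
$F=d\tv\wedge\sE+\sB$ with spatial forms $\sE,\sB$, and set
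\[
-\tfrac12\la F,F\ra dV_g=\mathcal L(\sE,\sB)\,d\tv\,dx,\qquad
\sD=\partial\mathcal L/\partial\sE,\qquad\sH=-\partial\mathcal L/\partial\sB .
\]
With $d^*$ the Euclidean adjoint of the spatial differential, \eqref{max}
becomes
\[
\partial_\tv\sB=d\sE,\quad\partial_\tv\sD=-d^*\sH,\qquad d\sB=0,\quad d^*\sD=0 .
\]
The pair $(\sB,\sD)$ determines $F$, since the slices are space-like. The
Legendre transform $\sD\cdot\sE-\mathcal L$ equals
$|\det g|^{1/2}Q(K,-\nabla\tv)$, so it is a positive definite quadratic form in
$(\sB,\sD)$. Its Hessian $M(x)$ satisfies $M(\sB,\sD)=(\sH,\sE)$. Hence
$W=M^{1/2}(\sB,\sD)$ solves
\begin{equation}\label{sys}
\partial_\tv W=iHW,\qquad\mathcal CW=0,
\end{equation}
where $H$ is a symmetric first order differential operator and $\mathcal C$
represents the two constraints. The principal symbol of $H$ is
\[
\mathsf h(x,\xi)=M^{1/2}\begin{pmatrix}0&\xi\wedge\\ \iota_\xi&0\end{pmatrix}M^{1/2},
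\]
and its range is the kernel of the principal symbol of $\mathcal C$. In
particular the pair $(H,\mathcal C)$ is overdetermined elliptic.

An eigenvector of $\mathsf h$ with eigenvalue $\tau\ne0$ is a plane wave
solution of \eqref{max} with frozen coefficients, so the covector $(\tau,\xi)$
is null. Thus the eigenvalues are $0$ and the two roots $\tau_-<0<\tau_+$ of
the characteristic equation, with $\tau_-(x,\xi)=-\tau_+(x,-\xi)$. The
eigenprojections $\pi_0,\pi_\pm$ are smooth for $\xi\neq0$.

We now turn to the trapped set. Fix a small $d>0$ and consider the region
$|r-r_p|<4d$, in which $\tv=t$. Let $\xi_z$ and $\eta$ be dual to $z$ and
$\omega$. For $g_S$ we have $\tau_+^S=(\xi_z^2+U|\eta|^2)^{1/2}$, and the
trapped set $\Gamma^S$ is the common zero set of
\[
\theta_1^S=z,\qquad\theta_2^S=\xi_z/\tau_+^S .
\]
With $\{a,b\}=\partial_\xi a\,\partial_xb-\partial_xa\,\partial_\xi b$ and
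$\beta=-U'/(2zU)>0$ we compute
\begin{equation}\label{flow}
\{\tau_+^S,\theta_1^S\}=\theta_2^S,\qquad
\{\tau_+^S,\theta_2^S\}=\beta\theta_1^S\bigl(1-(\theta_2^S)^2\bigr).
\end{equation}
This has the form $\{\tau^S_+,\theta^S_i\}=\sum_jc^S_{ij}\theta^S_j$ with
$c^S_{11}=0$, $c^S_{12}=1$, $c^S_{21}=\beta$ and
$c^S_{22}=-\beta z\theta_2^S$. We take $d$ so small that $\beta z^2\le1$.

\begin{lemma}\label{symb}
Let $m_0$ be given. If $m$ is large and $\e$ is small, there are real symbols
$\theta_i$, $c_{ij}$ of class $C^{m_0}$, homogeneous of degree zero, with
\begin{equation}\label{br}
\{\tau_+,\theta_i\}=c_{i1}\theta_1+c_{i2}\theta_2,\qquad i=1,2 .
\end{equation}
As $\e\to0$ they converge to $\theta_i^S$, $c_{ij}^S$ in $C^{m_0}$ on
$|\xi|=1$. In particular,
\begin{equation}\label{sq}
w_2\sum_jc_{1j}w_j+w_1\sum_jc_{2j}w_j\gtrsim w_1^2+w_2^2,\qquad w\in\R^2 .
\end{equation}
\end{lemma}

Thus $\{\tau_+,\theta_1\theta_2\}$ is a sum of squares which vanishes exactly
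on the invariant set $\Gamma=\{\theta_1=\theta_2=0\}$. The product
$\theta_1\theta_2$ is the analogue of the multiplier in \cite{TT}.

\begin{proof}
We use the following case of the persistence theorem \cite[Theorem 4.1]{HPS}.
Suppose that a smooth flow has a compact invariant submanifold, over which the
tangent bundle splits invariantly into tangential, stable and unstable parts.
Suppose that the linearized flow is bounded on the first, and decays
exponentially on the other two in forward and backward time respectively.
Then for each $m_1$, every vector field which is sufficiently $C^{m_1}$ close
has an invariant $C^{m_1}$ submanifold, which tends to the original one in
$C^{m_1}$ as the perturbation tends to zero.

The Hamilton flow of $\tau_+$ descends to the cosphere bundle. Where
$\eta\ne0$ we use the coordinates $(\theta_1^S,\theta_2^S,\varsigma)$ on it,
with $\varsigma=(\omega,\eta/|\eta|)$. For $g_S$ the point $\varsigma$ follows
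the periodic geodesic flow of the sphere with speed
$(U(1-(\theta_2^S)^2))^{1/2}$, whose differential vanishes on $\Gamma^S$. By
\eqref{flow} the normal exponents are $\pm\beta(0)^{1/2}$. So the theorem
applies, and gives an invariant graph
$\Gamma=\{\theta_i^S=\gamma_i(\varsigma),\ i=1,2\}$ with $\gamma_i$ small in
$C^{m_0+2}$. Set
\[
\theta_i=\theta_i^S-\kappa(\theta_2^S)\gamma_i(\varsigma),
\]
where $\kappa\in C_c^\infty(-1,1)$ equals $1$ near zero. The function
$\{\tau_+,\theta_i\}-\sum_jc_{ij}^S\theta_j$ is small in $C^{m_0+1}$ and
vanishes on $\Gamma$. It is therefore a combination of $\theta_1,\theta_2$
with coefficients which are small in $C^{m_0}$. Near $\Gamma$ this follows
from Taylor's formula in the coordinates $(\theta_1,\theta_2,\varsigma)$, and
elsewhere by division by $\theta_1^2+\theta_2^2$. Finally, for $g_S$ the form
in \eqref{sq} is $w_2^2+\beta w_1^2-\beta z\theta_2^Sw_1w_2$, which is
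positive definite.
\end{proof}

Put $\theta_i^\pm(x,\xi)=\theta_i(x,\pm\xi)$ and
$c^\pm_{ij}(x,\xi)=c_{ij}(x,\pm\xi)$. Then \eqref{br} holds for $\tau_\pm$,
$\theta_i^\pm$, $c_{ij}^\pm$. All pseudodifferential operators below act in
$x$ only, with kernels supported so close to the diagonal that all functions
which occur are supported in $|r-r_p|<4d$. We use only finitely many
compositions, on the spaces $H^s$ with $|s|\le2$. The corresponding bounds
involve finitely many derivatives of the symbols, and we fix $m_0=m_0(n)$
large enough for all of them. We write $\Psi^j$ for the operators of order $j$
in this sense.

As in \cite{Ta}, there are $\Pi_\pm\in\Psi^0$ with principal symbols $\pi_\pm$
and
\begin{equation}\label{comm}
[H,\Pi_\pm]\in\Psi^{-1}.
\end{equation}
Indeed, take any quantization $\Pi$ of $\pi=\pi_\pm$. Replacing it by
$3\Pi^2-2\Pi^3$ we may assume $\Pi^2-\Pi\in\Psi^{-2}$. Then the principal
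symbol $\varrho$ of $[H,\Pi]\in\Psi^0$ satisfies
$\varrho=\varrho\pi+\pi\varrho$, that is, it is off-diagonal with respect to
$\pi$. As $\tau_\pm$ is separated from the other eigenvalues, we can solve
$[\mathsf h,\varrho_1]=-\varrho$ with $\varrho_1$ of order $-1$, and add its
quantization to $\Pi$.

Let $\Theta_i^\pm$ be symmetric quantizations of $\theta_i^\pm$. Let $\chi(r)$
be a cutoff supported in $|r-r_p|<3d$ and equal to $1$ for $|r-r_p|\le2d$. We
set
\[
w_i^\pm=\Pi_\pm\Theta_i^\pm\Pi_\pm\chi W
\]
and define the local energy norm in $\M$ by
\[
\|F\|_{LE_g}^2=\|1_{\{|r-r_p|\ge d\}}F\|_{LE_M}^2
+\sum_{i,\pm}\|w_i^\pm\|_{L^2}^2+\|\chi F\|_{L^2H^{-1/2}}^2 .
\]
It controls $F$ in $L^2$ microlocally away from the trapped rays, see
\eqref{ell} below. Some degeneracy on those rays is unavoidable already for
scalar waves \cite{Sb}. We can now state the main result.

\begin{theorem}\label{main}
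Let $n\ge3$, $2\le p\le n-1$, and fix $r_s,r_e,\sigma,d$ as above. There are
$m$ and $\e>0$ such that for every smooth stationary metric satisfying
\eqref{close}, and every smooth neutral solution $F$ of \eqref{max} in $\M$
with finite initial energy,
\begin{equation}\label{est}
\|F\|_{LE_g}^2+\sup_{\tv\ge0}E[F](\tv)+E[F](\Sigma^+)\lesssim E[F](0).
\end{equation}
In particular this holds on all Myers--Perry space-times with $|a|/r_s$
sufficiently small.
\end{theorem}

\begin{proof}
We restrict all norms to $0\le\tv\le T$ with $T\ge2$. Denote the left hand
side of \eqref{est} by $\A$ and the right hand side by $E_0$. The usual energy
inequality shows that $\A<\infty$, and that spatial infinity does not
contribute to the integrations by parts below.

We call a quantity depending on $g,F,T$ \emph{negligible} if for each
$\gamma>0$ there are $C_\gamma$ and $\e_\gamma>0$ such that it is at most
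\[
\gamma\A+C_\gamma E_0\qquad\text{whenever }\e\le\e_\gamma,
\]
uniformly in $g,F,T$. Sums and fixed positive multiples of negligible
quantities are negligible. So is a quantity which, for each $\gamma$, is
bounded by $\gamma\A$ plus a negligible one. It suffices to show that $\A$ is
negligible.

\medskip
We begin with the conserved current of $K$. As in \cite{DR2}, the point is
that it fails to be positive only by a small amount. Let $N$, $\delta$ be as
in Lemma~\ref{red} with $s=0$; we may assume $r_s+2\delta<r_p-4d$. For small
$\e$ the conclusion of that lemma holds for $g$ as well. We cut $N$ off in the
region $r_s+\delta\le r\le r_s+2\delta$.

\begin{lemma}\label{kill}
We have
\begin{equation}\label{degen}
\sup_{\tv}\int_{r>r_s}\mu|F|^2dx\lesssim E_0+\sqrt\e\,\A .
\end{equation}
Moreover, for large $Z$, and with $C$ independent of $Z$,
\begin{equation}\label{flux}
\frac1Z\int_{-2Z}^{-Z}\int_0^T\sum r^k(u_t^2+u_z^2+\mu^2u^2)\,d\tv\,dz
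\le CE_0+\Bigl(\frac CZ+C_Z\e\Bigr)\A .
\end{equation}
\end{lemma}

\begin{proof}
On the cylinder $r=r_s-\sqrt\e$ the vector $\nabla r-c\sqrt\e N$ is future
causal for a small fixed $c$, so $Q(N,\nabla r)\gtrsim\sqrt\e|F|^2$.
Integrating \eqref{div} with $X=N$ outside this cylinder gives
\[
\int_{r=r_s-\sqrt\e}|F|^2d\tv\,d\omega\lesssim\e^{-1/2}\A .
\]
By \eqref{null}, $Q^S(K,\nabla^Sr)=Q^S(L,L)-\frac14\mu^2Q^S(\uL,\uL)$. Hence
the inward flux density $Q(K,\nabla r)$ is at least $-C\e|F|^2$ on the
cylinder, and its integral is at least $-C\sqrt\e\A$. Again by \eqref{null},
outside the cylinder
\[
Q(K,-\nabla\tv)\ge\bigl(c\max(\mu,0)-C\sqrt\e\bigr)|F|^2 .
\]
Now \eqref{degen} follows from \eqref{div} with $X=K$.

In $r>r_s$ we have $Q(K,-\nabla\tv)\ge-C\e|F|^2$. Therefore the inward flux
through any cylinder $r=\mathrm{const}>r_s$ is at most $CE_0+C\e\A$. By
\eqref{dec} and orthogonality, for bounded $r$ this flux equals
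\[
\int_0^T\Bigl(\sum r^ku_tu_z+O(\e\|F\|_{L^2_\omega}^2)\Bigr)d\tv .
\]
Since $u_t^2+u_z^2=2u_tu_z+\mu^2(Yu)^2$, we obtain from \eqref{pot}
\[
\int_0^T\sum r^k(u_t^2+u_z^2+\mu^2u^2)\,d\tv\lesssim E_0+\e\A
+(\mu^2+\e)\int_0^T\|F\|_{L^2_\omega}^2d\tv .
\]
Averaging with respect to $dz=dr/\mu$ gives \eqref{flux}.
\end{proof}

In particular, for each fixed $r_1>r_s$ the supremum of the energy in
$r\ge r_1$ is negligible.

\medskip
Next comes the estimate at the trapped set. We commute the equation with the
two factors of the multiplier separately; compare \cite{HV1}. This ensures
that the matrix valued lower order terms cause errors only in $H^{-1}$. Set
\[
\mathcal R=\|\chi F\|_{L^2H^{-1}}^2+\|F\|^2_{L^2(2d\le|r-r_p|\le3d)},
\]
and note that $\mathcal R\lesssim\A$.

\begin{lemma}\label{trap}
We have
\begin{equation}\label{trapest}
\sum_{i,\pm}\|w_i^\pm\|_{L^2}^2+\|\chi F\|_{L^2H^{-1/2}}^2
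+\|F\|_{L^2(d\le|r-r_p|\le2d)}^2
\lesssim\sup_\tv\|\chi F\|_{L^2_x}^2+\mathcal R
\end{equation}
and
\begin{equation}\label{aniso}
\|\chi F\|^2_{L^2_{t,r}H^{-1}_\omega}\lesssim\A .
\end{equation}
\end{lemma}

\begin{proof}
Fix a sign and omit it. Since $\theta_i$ is scalar, $i[H,\Theta_i]$ has order
zero and principal symbol $\{\mathsf h,\theta_i\}$. Differentiating
$\mathsf h\pi=\tau\pi$ and using \eqref{br} we get
\[
\pi\{\mathsf h,\theta_i\}\pi=\{\tau,\theta_i\}\pi=\sum_jc_{ij}\theta_j\pi .
\]
Let $C_{ij}$ quantize $c_{ij}$. By \eqref{sys} and \eqref{comm},
\[
(\partial_t-iH)w_i=-i[H,\Pi\Theta_i\Pi\chi]W=-\sum_jC_{ij}w_j+R_i,
\qquad\|R_i\|_{L^2}^2\lesssim\mathcal R .
\]
Here $R_i$ consists of an operator in $\Psi^{-1}$ applied to $\chi W$, and of
the term containing $[H,\chi]$. As $H$ is symmetric, it drops out of the time
derivative of $\Re\la w_1,w_2\ra_{L^2_x}$. The matrix of the form \eqref{sq}
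has a square root of the same regularity. Quantizing it we obtain
\[
-\frac d{dt}\Re\la w_1,w_2\ra_{L^2_x}\ge c\|w\|_{L^2_x}^2
-C\bigl(\|w\|_{H^{-1}_x}^2+\|R_1\|_{L^2_x}^2+\|R_2\|_{L^2_x}^2\bigr).
\]
Integration in time bounds the first term in \eqref{trapest}.

Let $\Pi_0=1-\Pi_+-\Pi_-$. Its principal symbol $\pi_0$ vanishes on the kernel
of the symbol of $\mathcal C$, which has constant rank. Hence
$\Pi_0\in\Psi^{-1}\mathcal C+\Psi^{-1}$, and
$\|\Pi_0\chi W\|_{L^2}^2\lesssim\mathcal R$.

On the zero set of $(\theta_1^\pm,\theta_2^\pm)$ the bracket
$\{\theta_1^\pm,\theta_2^\pm\}$ has a fixed sign and size $|\xi|^{-1}$, since
this is so for $g_S$. Therefore one of the two symbols
$\pm\{\theta_1,\theta_2\}+C|\xi|^{-1}(\theta_1^2+\theta_2^2)$ is positive and
elliptic of order $-1$. G\aa rding's inequality, together with
$|\la[\Theta_1,\Theta_2]G,G\ra|\le2\|\Theta_1G\|\|\Theta_2G\|$, gives
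\[
\|G\|_{H^{-1/2}}^2\lesssim\|\Theta_1G\|_{L^2}^2+\|\Theta_2G\|_{L^2}^2
+\|G\|_{H^{-1}}^2 .
\]
We apply this to $G=\Pi_\pm\chi W$, for which $\Theta_i^\pm G-w_i^\pm$ belongs
to $\Psi^{-1}\chi W$. This bounds the second term in \eqref{trapest}.

Now let $B\in\Psi^0$ be a fixed scalar operator whose principal symbol $b$
vanishes near $\Gamma^S$. For small $\e$ and either sign we can write
$b=b_1\theta_1^\pm+b_2\theta_2^\pm$. Decomposing $\chi W$ with
$\Pi_\pm,\Pi_0$ we get
\begin{equation}\label{ell}
\|B\chi W\|_{L^2}^2\lesssim\sum_{i,\pm}\|w_i^\pm\|_{L^2}^2+\mathcal R .
\end{equation}
Taking for $B$ a function of $r$ completes the proof of \eqref{trapest}.
Finally take $b=1$ in a conic neighborhood of $\{\eta=0\}$. Then
$1-B=\sum\Omega_{ij}B_{ij}+B_0$, where $\Omega_{ij}$ are the rotation vector
fields and $B_{ij},B_0\in\Psi^{-1}$. So \eqref{aniso} follows from
\eqref{ell}.
\end{proof}

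By an \emph{average} of $F$ we mean a function
$F_\Upsilon(\tv,r)=\int F\cdot\Upsilon\,d\omega$, with $\Upsilon$ a smooth
stationary form. By \eqref{aniso}, for each compact interval
$J\subset(r_s,\infty)$,
\begin{equation}\label{avg}
\|F_\Upsilon\|_{L^2([0,T]\times J)}^2\le C_J\|\Upsilon\|_{C^1}^2\A .
\end{equation}
For each mode, $u$, $u_t$ and $u_z$ are averages. We can now dispose of the
lower order terms.

\begin{lemma}\label{low}
For each mode $u$ and each compact interval $J\subset(r_s,\infty)$ the
quantity $\|u\|_{L^2([0,T]\times J)}^2$ is negligible. The same is true of
$\|\chi F\|_{L^2H^{-1}}^2$.
\end{lemma}

\begin{proof}
In \eqref{lagr}, for $F$ or for $*_gF$, let $\phi$ be the eigenform $e$ times
a test function of $(t,z)$. Comparing $g$ with $g_S$ and computing as in
\eqref{qid} we get
\[
(r^ku_z+G_1)_z=r^k(u_{tt}+\lambda Uu)+\partial_tG_2+G_3 .
\]
The $G_i$ are averages with $\|\Upsilon\|_{C^1}=O(\e)$ on compact subsets of
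$r>r_s$. Let $\zeta(\tv)$ be a cutoff supported in $(0,T)$, equal to $1$ in
$[1,T-1]$, with derivatives bounded independently of $T$. Denote by
$\hat u$ and $\hat P$ the Fourier transforms in $t$ of $\zeta u$ and
$\zeta(u_z+r^{-k}G_1)$. We claim that for each fixed $\Lambda$
\begin{equation}\label{claim}
\int_J\int_{|\tau|\le\Lambda}(|\hat u|^2+|\hat P|^2)\,d\tau\,dr
\quad\text{is negligible.}
\end{equation}

Let $\Phi(r)$ be the solution of the static equation
$\partial_r(r^k\mu\,\partial_r\Phi)=\lambda r^{k-2}\Phi$ which is regular at
the horizon, with $\Phi(r_s)=1$. Integrating the equation shows that $\Phi$ is
nondecreasing. Infinity is a regular singular point with exponents
$\frac{1-k}2\pm\nu$, and the smaller one is negative by \eqref{nu}. Hence
\begin{equation}\label{grow}
r^k\Phi^2\gtrsim r^{1+2\nu}.
\end{equation}
Put $b=\Phi'/\Phi$, which is $O(\mu)$, and $\Xi=\hat P-b\hat u$. Since
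$b'+b^2+k\mu b/r=\lambda U$, the equation for $u$ becomes
\begin{equation}\label{ode}
\hat u'=b\hat u+\Xi+\rho_1,\qquad
\Xi'=-(b+k\mu/r)\Xi-\tau^2\hat u+\rho_2 .
\end{equation}
The errors $\rho_1,\rho_2$ come from the $G_i$ and from derivatives of
$\zeta$. By \eqref{avg} and \eqref{degen}, their squared $L^2$ norms over
$|\tau|\le\Lambda$ and any fixed compact $z$ interval are negligible.

Take $R$ large, so that $J\subset(r_s,R/2)$, and then $Z$ large. In the
derivative of $|\Xi|^2+|\tau\hat u|^2$ the terms
$\tau^2\Re(\hat u\bar\Xi)$ cancel. The remaining coefficients are $O(\mu)$,
and $\int\mu\,dz=\int dr$. So Gronwall's inequality from any
$z_0\in[-2Z,-Z]$ up to $r=R$ has a constant which is independent of $Z$ and
$\tau$. We integrate it over $|\tau|\le\Lambda$, average over $z_0$, and use
\eqref{flux}. With $J_R=[\min J,R]$ this gives
\begin{equation}\label{xi}
\int_{J_R}\int_{|\tau|\le\Lambda}|\Xi|^2d\tau\,dr\le\frac{C_R}Z\A
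+\text{negligible}.
\end{equation}
To recover $\hat u$ we integrate $(\hat u/\Phi)'=(\Xi+\rho_1)/\Phi$ inward
from a point of $[R/2,R]$, and average over that point. By \eqref{pot} and
\eqref{grow},
\[
\frac1R\int_{R/2}^R\int_0^T\frac{u^2}{\Phi^2}\,dt\,dr
\lesssim R^{-2\nu}\int_{R/2}^R\int_0^Tr^{k-2}u^2\,dt\,dr\lesssim R^{1-2\nu}\A .
\]
Together with \eqref{xi}, this bounds the integral in \eqref{claim} by
$(C_JR^{1-2\nu}+C_R/Z)\A$ plus a negligible quantity. As $\nu>\frac12$, the
claim follows by choosing first $R$ and then $Z$.

The frequencies $|\tau|>\Lambda$ contribute at most
$\Lambda^{-2}\|\partial_t(\zeta u)\|_{L^2}^2\lesssim\Lambda^{-2}\A$ to the
squared norm of $\zeta u$ over $J$, by \eqref{avg}. The contribution of
$(1-\zeta)u$ is negligible by \eqref{degen}. This proves the first assertion.

For the second, expand the components of $F$ in eigenforms on the sphere. The
eigenvalues larger than $\Lambda_1^2$ contribute
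$O(\Lambda_1^{-1}\|\chi F\|_{L^2H^{-1/2}}^2)=O(\Lambda_1^{-1}\A)$ to
$\|\chi F\|_{L^2H^{-1}}^2$. So it is enough to consider a single coefficient
$F_\Upsilon$, and as before we may multiply it by $\zeta$. By \eqref{sys},
$\partial_tF_\Upsilon$ is the sum of an average and the $r$ derivative of an
average. Hence the frequencies $|\tau|>\Lambda$ contribute
$O(\Lambda^{-2}\A)$ to $\|\zeta\chi F_\Upsilon\|_{L^2H^{-1}}^2$. By
\eqref{dec}, $F_\Upsilon$ is a combination of finitely many of the functions
$u,u_t,u_z$, with coefficients depending on $r$, plus an average against a
form of size $O(\e)$. Thus the frequencies $|\tau|\le\Lambda$ are negligible
by \eqref{claim} and \eqref{avg}.
\end{proof}

It remains to consider the region away from the horizon and the photon sphere.
Here we use a vector field which vanishes identically near the trapped set, a
device which also appears in \cite{DHRT}.

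\begin{lemma}\label{out}
The quantity $\|1_{\{r\ge r_s+\delta,\ |r-r_p|\ge2d\}}F\|_{LE_M}^2$ is
negligible.
\end{lemma}

\begin{proof}
Let $f_0(r)$ be smooth, equal to $-1$ for $r\le r_s+\delta/4$, to $0$ for
$|r-r_p|\le d$ and to $1$ for $r\ge r_p+4d$, and with positive derivative
elsewhere. Let $\zeta_0$ be a cutoff equal to $0$ on $(-\infty,-2]$ and to $1$
on $[-1,\infty)$. For $\rho\ge1$ and large $Z$ set
\[
f=\zeta_0(z/Z)f_0+c_0\max(f_0,0)\frac r{r+\rho}.
\]
We may assume $R_0\ge r_p+4d$. By \eqref{far} we can fix $c_0>0$ so small
that, for all $\rho$ and all modes,
\[
-\tfrac12fV'-\tfrac14f'''\gtrsim(1+\lambda)r^{-3},\qquad r\ge R_0 .
\]
Also $-fU'\ge0$ everywhere, and $f'\ge0$ except on $[-2Z,-Z]$, where
$f'\ge-C/Z$.

We integrate over the slab the identity \eqref{div} with $X=f\partial_z$, and
add the identities \eqref{lagr} for $(F,q\psi)$ and $(*_gF,q\psi^*)$, each
with its own $q=\frac12r^{-k}(fr^k)'$. All three are exact for the metric $g$.
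The multipliers are supported in $z\ge-2Z$, $|r-r_p|\ge d$, and
\[
|X|+r|\partial X|+r|q|+r^2|\partial q|\le C_Z .
\]
By \eqref{pot} and \eqref{degen} the boundary terms are negligible. In the
bulk terms we replace $g$ by $g_S$ and use \eqref{dec}. This makes an error of
at most
\[
C_Z\,\e\int_{|r-r_p|\ge d}r^{-1-\sigma}|F|^2dx\,d\tv\lesssim C_Z\,\e\A .
\]
What is left is the integral of \eqref{mor}, summed over both potentials. The
term $(cy^2)_z$ only gives further negligible boundary terms. By \eqref{flux},
the negative part of $f'y_z^2$ contributes at most $C\A/Z$ plus a negligible
quantity.

For $r\le R_0$ the coefficient of $y^2$ is $-\frac12\lambda fU'+O(1)$, and the
$O(1)$ term is supported in a compact subset of
$\{r>r_s,\ |r-r_p|\ge d\}$. The integral of $\sum y^2$ over this set is
negligible. Indeed, the modes with $\lambda>\Lambda$ contribute
$O(\Lambda^{-1}\A)$, and Lemma~\ref{low} applies to the finitely many others.

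Let $D_\rho=\{r\ge r_s+\delta/2,\ |r-r_p|\ge3d/2,\ r\approx\rho\}$. On this
set $f'\gtrsim\rho^{-1}$ and $-fU'\gtrsim\rho^{-3}$. Since $Z$ is arbitrary,
we have shown that
\[
\sup_{\rho\ge1}\frac1\rho\int_0^T\int_{D_\rho}
\sum r^k(u_z^2+\lambda r^{-2}u^2)\,dz\,d\tv
\]
is negligible. To include $u_t$ we use \eqref{lagr} and \eqref{qid} once more,
with $q$ equal to $\rho^{-1}$ times a cutoff supported in $D_\rho$. The
boundary and perturbation terms are treated as above. In view of \eqref{dec}
this proves the lemma.
\end{proof}

We can now finish the proof. By Lemmas~\ref{low} and \ref{out}, $\mathcal R$
is negligible. By \eqref{trapest} and \eqref{degen}, so is the part of
$\|F\|_{LE_g}^2$ near the photon sphere. The energy in $r\ge r_s+\delta$ is
negligible by \eqref{degen}. Finally, \eqref{div} with $X=N$ and
Lemma~\ref{red} give
\begin{multline}\label{redest}
\sup_\tv\|F\|_{L^2_x(r\le r_s+\delta)}^2+E[F](\Sigma^+)
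+\|F\|_{L^2(r\le r_s+\delta)}^2\\
\lesssim E_0+\|F\|_{L^2(r_s+\delta\le r\le r_s+2\delta)}^2,
\end{multline}
which is negligible by Lemma~\ref{out}. Hence $\A$ is negligible. Taking
$\gamma=\frac12$ and letting $T\to\infty$ we obtain \eqref{est}.
\end{proof}

Higher Sobolev norms remain bounded as well, and at the cost of one derivative
the degeneracy at the trapped set disappears.

\begin{theorem}\label{high}
Let $s\ge1$ be an integer. If $m$ is large and $\e$ is small, depending also
on $s$, then the solutions in Theorem~\ref{main} satisfy
\[
\sup_{\tv\ge0}\|F(\tv)\|_{H^s}+\sum_{|\alpha|\le s-1}\|\partial^\alpha F\|_{LE_M}
\lesssim\|F(0)\|_{H^s}.
\]
\end{theorem}

\begin{proof}
The forms $\partial_\tv^jF$, $j\le s$, are neutral solutions, and the
equations bound their initial energies by $\|F(0)\|_{H^s}^2$. We apply
Theorem~\ref{main} to them. Let $N,\delta$ be as in Lemma~\ref{red}, with
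$r_s+3\delta<r_p-4d$. For small $\e$ the field $K$ is uniformly timelike in
$r\ge r_s+\delta/2$, so there \eqref{sys} is elliptic in $x$. Interior
elliptic estimates, starting from $H^{-1/2}$ near $r_p$ and from $L^2$
elsewhere, give the desired bounds in $r\ge r_s+\delta$. They also bound all
derivatives of order at most $s$ in $L^2(r_s+\delta\le r\le r_s+2\delta)$.

Near the horizon consider $\tilde F=\mathcal L_Y^j\mathcal L^IF$, where
$\mathcal L^I$ is a product of Lie derivatives along $K$ and the rotations,
and $j+|I|\le s$. This form is closed. The principal part of $\dv$ is
$g^{\alpha\beta}\iota_{\partial_\beta}\partial_\alpha$. The fields in
$\mathcal L^I$ are Killing for $g_S$ and commute with $Y$, while
$\mathcal L_Yg_S^{-1}$ equals $\partial_r\mu\,Y\otimes Y$ plus an angular
term. Hence
\[
\dv\tilde F=-j\,\partial_r\mu\,\iota_Y\tilde F+\mathcal J .
\]
Here $\mathcal J$ consists of derivatives of $F$ of order less than $j+|I|$,
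of derivatives of order $j+|I|$ with fewer than $j$ factors $Y$, and of
derivatives of order $j+|I|$ with $O(\e)$ coefficients. By \eqref{div} and
Lemma~\ref{red}, $\tilde F$ satisfies \eqref{redest} with the additional term
$\|\mathcal J\|_{L^2(r\le r_s+2\delta)}^2$ on the right. We conclude by
induction on $j+|I|$ and, for each order, on $j$. The $O(\e)$ terms are
absorbed after summing over all derivatives of that order.
\end{proof}

The Myers--Perry metrics are Ricci flat and $K$ is Killing, so the Coulomb
field $dK^\flat$ is a stationary solution of \eqref{max}. It decays like
$r^{1-n}$, together with its derivatives. Its electric charge is the Komar
integral, a nonzero multiple of the mass, and it has no magnetic charge since
it is exact. Given a solution $F$, let $F_{st}$ be the combination of
$dK^\flat$ (if $p=2$) and $*_gdK^\flat$ (if $p=n-1$) with the same charges
as $F$.

\begin{corr}\label{cor}
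Let $n\ge3$, let $s>n/2$ be an integer, and let $|a|/r_s$ be sufficiently
small. Then all smooth solutions of \eqref{max} with finite energy on the
Myers--Perry space-time satisfy
\[
\sup_{\tv\ge0}E[F](\tv)+\|F-F_{st}\|_{LE_g}^2\lesssim E[F](0),\qquad
\|F\|_{L^\infty(\M)}\lesssim\|F(0)\|_{H^s}.
\]
If $F(0)\in H^s$, then $F(\tv)\to F_{st}$ as $\tv\to\infty$, uniformly on
compact subsets of $\{r\ge r_e\}$.
\end{corr}

\begin{proof}
Averaging over spheres shows that the charges are $O(E[F](0)^{1/2})$. The two
bounds follow from Theorems~\ref{main} and \ref{high} for $F-F_{st}$, and from
Sobolev embedding. On a compact set, the squared $L^2_x$ norm of $F-F_{st}$ is
integrable in $\tv$ and has bounded derivative, so it tends to zero.
Interpolation with the $H^s$ bound gives uniform convergence.
\end{proof}

Finally, the argument also covers scalar waves, and extends the estimate of
\cite{LMTT} for the homogeneous equation to all higher dimensions.

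\begin{theorem}\label{scalar}
Let $n\ge4$, and let $g$ satisfy \eqref{close} with $m$ large and $\e$ small.
If $\varphi$ is a smooth solution of $\Box_g\varphi=0$ in $\M$ with
$r^{-1}\varphi(0)\in L^2$ and finite initial energy, then \eqref{est} holds
for $F=d\varphi$.
\end{theorem}

\begin{proof}
Take $p=1$, $\psi=\varphi$ and $\psi^*=0$, so that $F=d\psi$ replaces
\eqref{dec}. The only new feature is the spherical mean $\bar\varphi$, a mode
with $\lambda=0$, $\Phi=1$ and $\nu=\frac{n-2}2$. As $\nu>\frac12$, the bounds
\eqref{far} and \eqref{grow} and the choice of $R$ in Lemma~\ref{low} remain
valid. For this mode the inequality in \eqref{pot} fails. On time slices we
replace it by Hardy's inequality
\[
\int_{r\ge r_1}r^{-2}\bar\varphi^2dx\lesssim\int_{r\ge r_1}|F|^2dx,
\]
and for space-time integrals we add $\|r^{-1}\bar\varphi\|_{LE_M}^2$ to $\A$.
The proof of Theorem~\ref{main} then shows that the original terms in $\A$ are
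negligible. The added term is negligible as well. For $r\ge R_0$ this follows
from the coefficient $(1+\lambda)r^{-3}$ in the proof of Lemma~\ref{out}, for
$r_s+\delta\le r\le R_0$ from Lemma~\ref{low}, and for $r\le r_s+\delta$ by
integrating $\partial_r\bar\varphi$.
\end{proof}

\end{document}
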